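# Phase fluctuations and the contact angle of helium mixtures at their tri-critical point

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the contact angle θ of the ³He-⁴He interface on a wall as the temperature tends to the tri-critical temperature $T_t$. For a wall which adsorbs a superfluid film, we find that wetting is partial, but that the angle vanishes as $\theta\simeq0.345\,|\ln t|^{-5/4}$ radians, where $t=1-T/T_t$. Both the exponent and the amplitude are universal. The adsorbed film is so stiff that the Casimir force due to phase fluctuations changes sign, and traps the interface far from the wall. For the two other classes of wall, θ tends to 0 and to 180° respectively. None of the three gives an intermediate limiting angle.

---

In 2003, Ueno, Balibar, Mizusaki, Caupin and Rolley reported that phase-separated ³He-⁴He mixtures escape Cahn's "critical point wetting" [1,2]. They measured a finite angle on sapphire, and attributed it to a Casimir attraction across the superfluid "d-phase" film which separates the wall from the normal "c-phase". Borrowing a scaling function measured in pure ⁴He, they estimated θ = 45° at $t=10^{-2}$. They left open whether θ keeps growing, saturates or vanishes as $t\to0$. A recent review still describes the measurements as preliminary [3].

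Long range attractions are known to oppose critical point wetting [4]. One of them, due to the Goldstone mode of a superfluid, was calculated by Li and Kardar [5], and its relevance to this experiment was discussed by Balibar and coworkers [6]. It does not by itself fix the film thickness or the angle. Tri-critical Casimir forces have been obtained for films bounded by vapor, in mean field theory and with leading logarithms [7,8]. One-loop binding potentials are known for a scalar order parameter [9], and mean field theories predict non-wetting near the tri-critical point of three coexisting fluids [10]. To our knowledge, the limiting angle in helium has not been determined.

In this letter we show that, for a wall which adsorbs a superfluid film,

$$
\theta=\frac{\Theta}{|\ln t|^{5/4}}\left[1+O\!\left(|\ln t|^{-1/2}\right)\right],\qquad l_{eq}\simeq0.79\,\xi\,|\ln t| . \tag{1}
$$

Here $\Theta\approx0.345$, $l_{eq}$ is the film thickness and ξ is the correlation length. We use two ideas from other contexts. An ordered surface acquires a logarithmically large stiffness from a critical bulk, as found by Metlitski [11] and extended to tri-criticality by Sun and Jian [12]. A gradient term localized on one boundary can give the Casimir energy a minimum, as found by Pontón and Poppitz for extra dimensions [13]. Our method is the perturbative renormalization group. It is not a mathematically rigorous construction, but its expansion parameter vanishes at $T_t$ and we give the order of the neglected terms.

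We measure free energies in units of $k_BT$ and use the standard tri-critical Hamiltonian [7,14] for the complex order parameter $\psi=\sqrt\rho\,e^{i\phi}$. At coexistence,

$$
H=\int_{z>0}d^3r\left[\tfrac12|\nabla\psi|^2+V\right]+\int_{z=0}d^2r\,U(\rho),\qquad V=\tfrac12\gamma^2\rho\,(\rho-\rho_0)^2 . \tag{2}
$$

The concentration is a massive field coupled linearly to ρ. It has been integrated out, so Eq. (2) contains the fluctuations of both concentration and superfluidity. The usual sextic coupling is $v=360\gamma^2$. For $N$ components, it flows at scale $L$ as $v\simeq240\pi^2/[(3N+22)\tau]$, where $\tau=\ln(L/a)$ and $a$ is an atomic length [7,14]. With $N=2$,

$$
\gamma(L)=\frac{\pi}{\sqrt{42\,\tau}}\left[1+O\!\left(\frac{\ln\tau}{\tau}\right)\right]. \tag{3}
$$

Unless stated otherwise, parameters are renormalized at $L=\xi$. Since $\xi\propto1/t$ up to a power of $|\ln t|$, we have $\Lambda\equiv\ln(\xi/a)=|\ln t|+O(\ln|\ln t|)$. Expressing lengths in units of ξ and ρ in units of $\rho_0$ puts a factor $1/(2\gamma)$ in front of $H$. The loop expansion is therefore an expansion in $\gamma\sim\Lambda^{-1/2}$. To leading order, the correlation length and the interfacial tension are

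$$
\xi=\frac1{2\gamma\rho_0},\qquad \sigma_i=\int_0^{\sqrt{\rho_0}}\!\sqrt{2V}\,d|\psi|=\frac{\gamma\rho_0^2}{4}=\frac1{16\gamma\xi^2}. \tag{4}
$$

A wall is "extraordinary" if it is already superfluid at the bulk tri-critical point, "ordinary" if it is not, and "special" at the boundary between these cases [14]. Usual substrates attract ⁴He and are extraordinary: they carry a superfluid film while the bulk is still normal [7,15]. We treat this case first. The equations $\rho'=-2\gamma\rho|\rho-\rho_0|$ give the profiles of the wall and of an interface at $z=l$:

$$
\rho_w=\frac{\rho_0}{1-e^{-z/\xi}},\qquad \rho_i=\frac{\rho_0}{1+e^{(z-l)/\xi}} . \tag{5}
$$

The divergence of $\rho_w$ is cut off at $z\sim a$.

We define the film thickness by $\rho(l)=\rho_0/2$, and call $W(l)=\int_l^\infty\Pi\,dl$ the integral of the disjoining pressure. In terms of the tensions of the substrate against the two phases, Young's relation is

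$$
\cos\theta=\frac{\sigma_{sc}-\sigma_{sd}}{\sigma_i}=1+\frac{\min_l W(l)}{\sigma_i}. \tag{6}
$$

As in Ref. [1], we examine the van der Waals, Casimir and Helfrich contributions in turn.

The van der Waals term is proportional to the density difference between the phases. With the amplitude of Ref. [1], $0<W_{vdW}\lesssim8.5\,t/l^2$. The substrate potential also distorts the profiles. However, it decays as $z^{-3}$ whereas the local mass term in Eq. (2) is of order $z^{-2}$, so the distortion at $z\sim\xi$ vanishes as a power of $t$.

The Casimir term has a mean field part $W_0$. In the film, the Euler-Lagrange equation has the first integral $\frac12|\psi|'^2-V=\Pi_0$, which is the disjoining pressure [7]. Hence

$$
l=\int_{\sqrt{\rho_0/2}}^{\infty}\frac{d|\psi|}{\sqrt{2(V+\Pi_0)}} .
$$

Since $V$ vanishes within the range of integration, $\Pi_0$ is positive for every $l$. In the middle of a thick film, Eq. (5) gives $|\psi|\simeq\sqrt{\rho_0}\,[1+\frac12e^{-z/\xi}-\frac12e^{(z-l)/\xi}]$. The first integral is then $\Pi_0\simeq\rho_0e^{-l/\xi}/(2\xi^2)$, and

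$$
W_0\simeq4\sigma_i\,e^{-l/\xi}. \tag{7}
$$

Mean field theory thus predicts complete wetting. A finite angle can only come from fluctuations.

Phase fluctuations cost an energy $\frac12\int\rho(\nabla\phi)^2$. For $a\ll z\ll\xi$, Eq. (5) gives $\rho=1/(2\gamma z)$. In this range $z$ is the only length, so γ must be taken at the scale $z$, and loops give relative corrections of order $\gamma(z)$. The stiffness of the adsorbed layer against a twist parallel to the wall is therefore

$$
K=\int_0^\xi\rho\,dz=\int^{\Lambda}\left[\frac1{2\gamma}+O(1)\right]d\tau=\frac{\sqrt{42}}{3\pi}\,\Lambda^{3/2}+O(\Lambda). \tag{8}
$$

The first atomic layers only add a constant. The power 3/2 was found by Sun and Jian [12], and the coefficient is checked independently in Ref. [16]. The ratio of $K$ to the bulk stiffness is a length,

$$
b=\frac K{\rho_0}=\frac23\,\xi\Lambda\left[1+O(\Lambda^{-1/2})\right], \tag{9}
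$$

which becomes much larger than ξ near $T_t$.

We now calculate how the two boundaries reflect a phase mode of parallel wavevector $q\le1/(4\xi)$. The mode obeys $(\rho\phi')'=q^2\rho\phi$, with $\phi'(0)=0$ because $U$ does not depend on the phase. Put $M(z)=\int_0^z\rho$, $Z=\phi/(\rho\phi')$ and $Z_0=1/(q^2M)$. Then

$$
Z'=\rho^{-1}-q^2\rho Z^2,\qquad Z_0'=-q^2\rho Z_0^2 .
$$

The positive solution φ increases with $z$, so $\rho\phi'=q^2\int_0^z\rho\phi\le q^2M\phi$, which means $Z\ge Z_0$. It follows that $(Z-Z_0)'\le1/\rho$. Moreover, $Z-Z_0$ vanishes at $z=0$, and $\rho\ge\rho_0$ for $z\le\xi$. Therefore

$$
0\le q\rho_0Z(\xi)-\frac1{qb}\le q\xi . \tag{10}
$$

Define $R=(q\rho_0Z-1)/(q\rho_0Z+1)$, which lies between −1 and 1. By Eq. (10), $R(\xi)$ differs from $(1-qb)/(1+qb)$ by at most $2q\xi$. With $n=\rho/\rho_0$, the equation for $Z$ becomes

$$
R'+2qR=-\frac q2\left[(n-1)(1+R)^2+(1-n^{-1})(1-R)^2\right].
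$$

For $\xi<z<l/2$ we have $n-1=O(e^{-z/\xi})$, so $Re^{2qz}$ changes only by $O(q\xi)$ over this interval. In the middle of the film, $\phi\propto e^{qz}+r_we^{-qz}$, with

$$
r_w=\frac{1-qb}{1+qb}+O(q\xi), \tag{11}
$$

uniformly in $b$.

The same argument applies to the solution which carries no current deep in the c-phase. There, $M$ is replaced by $\int_l^\infty\rho_i\,dz=\rho_0\xi\ln2$. The inequality $Z\ge Z_0$ then gives $r_i=1+O(q\xi)$. Although the order parameter vanishes beyond the interface, its phase is free there.

The Gaussian determinant is proportional to the Wronskian of these two solutions, that is to $e^{ql}(1-r_wr_ie^{-2ql})$. The first factor belongs to the bulk free energy. The second gives

$$
W_G=\frac1{4\pi}\int q\,dq\,\ln\!\left(1-r_wr_ie^{-2ql}\right)=\frac{w(l/b)}{4\pi b^2}+O\!\left(\frac{\xi}{l^3}\right) \tag{12}
$$

for $l\gg\xi$, where

$$
w(x)=\int_0^\infty p\,dp\,\ln\!\left[1-\frac{1-p}{1+p}\,e^{-2px}\right]. \tag{13}
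$$

Indeed, the $O(q\xi)$ terms change the integral by at most a constant times $\int q^2\xi\,dq/(e^{ql}-1)$. Phase modes with $q>1/(4\xi)$, amplitude modes and the overlap of the two profiles give terms exponentially small in $l/\xi$. These are included in the remainder.

Higher loops preserve Eq. (12). Once wavelengths shorter than ξ are integrated out, symmetry allows only gradients of φ. The bulk and wall stiffnesses receive relative corrections of order γ, which are those in Eq. (9). Every other term carries at least one more power of $q\xi\sim\xi/l$. None is enhanced by the factor Λ. For example, the layer at distance $z$ contributes $z\,dz/\gamma$ to a wall term with four gradients, instead of $dz/(\gamma z)$, and the integral is dominated by $z\sim\xi$. Equation (2) produces no additional force from surface flow [17].

The function $w$ changes sign. As $x\to0$, $x^2w\to3\zeta(3)/16$: the stiff layer pins the phase, the boundary conditions are unlike, and the force is repulsive. As $x\to\infty$, $x^2w\to-\zeta(3)/4$, which is the attraction of Ref. [5]. Hence $w$ has a negative minimum. To see that it is unique, put $D=(1+p)e^{2px}-(1-p)>0$. Then $w'=2\int_0^\infty p^2(1-p)\,dp/D$, and

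$$
\left(e^{2x}w'\right)'=4e^{2x}\int_0^\infty\frac{p^2(1-p)^2\left[(1+p)e^{2px}-1\right]}{D^2}\,dp>0 .
$$

Thus $w'$ vanishes only once, at a point $x_*$. We write $w(x_*)=-w_*$.

To evaluate these constants, we expand the logarithm in Eq. (13). With $y=2x$,

$$
w=-\frac1{y^2}\sum_{k\ge1}\frac{J_k}{k^3},\qquad J_k=\int_0^\infty u\,e^{-u}\left(\frac{ky-u}{ky+u}\right)^kdu .
$$

The $J_k$ reduce to exponential integrals. For instance, $J_1=2y[1-ye^yE_1(y)]-1$. For large $k$,

$$
J_k\simeq(1+2/y)^{-2}-16\,k^{-2}y^{-3}(1+2/y)^{-5}.
$$

At $x=1.2$, the first four are 0.1885, 0.284, 0.291 and 0.294, and their limit is 0.2975. The sum gives $-w=0.04271$, 0.04281 and 0.04262 at $x=1.15$, 1.20 and 1.25. Therefore

$$
x_*\approx1.19,\qquad w_*\approx0.0428 . \tag{14}
$$

The last contribution comes from capillary waves. In a well of curvature $W''\sim b^{-4}$, they are correlated over a length $\xi_\parallel=(\sigma_i/W'')^{1/2}\sim\xi\Lambda^{9/4}$. Their mean square amplitude is

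$$
\langle\delta l^2\rangle\simeq\frac{\ln(\xi_\parallel/\xi)}{2\pi\sigma_i}=O(\xi^2\gamma\ln\Lambda).
$$

This is much smaller than $\xi^2$, so the interface stays away from the wall and Eq. (7) is unchanged at leading order. The depth of the well changes by a fraction of order $\langle\delta l^2\rangle/b^2=O(\Lambda^{-5/2}\ln\Lambda)$. The Helfrich repulsion is negligible.

We can now add the contributions and find the absolute minimum. Choose a large constant $C$ and a small constant $x_0$.

- For $l<C\xi$, the positive term $W_0$ is at least of order $\sigma_i$ and dominates the loop corrections. Thus $W>0$.
- For $C\xi<l<x_0b$, the terms $W_0$, $W_{vdW}$ and $W_G$ are all positive.
- For $l>x_0b$, both $b^2W_0$ and $b^2W_{vdW}$ vanish as powers of $t$, because $b/\xi\propto|\ln t|$. Thus $4\pi b^2W=w(l/b)+O(1/\Lambda)$.

The minimum lies in the third range, and Eq. (6) gives

$$
l_{eq}\simeq x_*b,\qquad 1-\cos\theta=\frac{w_*}{4\pi\sigma_ib^2}\left[1+O(1/\Lambda)\right]. \tag{15}
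$$

Inserting Eqs. (3), (4) and (9), we obtain

$$
1-\cos\theta=\frac{9w_*}{\sqrt{42}}\,\Lambda^{-5/2}\left[1+O(\Lambda^{-1/2})\right]. \tag{16}
$$

This is Eq. (1), with $\Theta=(18w_*/\sqrt{42})^{1/2}\approx0.345$, or about 20°. Eliminating $b$ from Eq. (15) and restoring units gives a universal relation which does not depend on the coefficient in Eq. (8):

$$
\frac{\sigma_i\,l_{eq}^2\,(1-\cos\theta)}{k_BT}\;\longrightarrow\;\frac{w_*x_*^2}{4\pi}\approx4.8\times10^{-3}. \tag{17}
$$

Ueno et al. were thus right that a Casimir force prevents complete wetting near $T_t$. However, the angle eventually decreases to zero. The film thickness is set by the reversal of the Casimir force itself, rather than by its balance with the Helfrich force.

These are asymptotic statements. At $l=x_*b$, the term $W_0\approx4\sigma_it^{0.79}$ falls below the depth of the well only for $t\lesssim10^{-6}$. Farther from $T_t$, one must minimize the full sum $W_0+W_{vdW}+W_G$, whose first two terms reduce θ. At $t=10^{-2}$, the value $\sigma_i\xi^2\approx1/(3\pi)$ used in Ref. [1] corresponds to $\gamma\approx0.6$, so we can only give estimates. There, Eq. (1) gives 3°. Whatever the value of $b$, the leading term of Eq. (12) exceeds $-\zeta(3)/(16\pi l^2)$, which allows at most 13° for a 400 Å film. Our calculation therefore does not account for the large angles reported in Ref. [1].

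Let us finally ask whether another kind of wall could give an intermediate limit. On an ordinary wall, ψ vanishes, as was assumed in Ref. [1]. To leading order, the c-phase then costs nothing, while reaching the d-phase costs the integral in Eq. (4). Thus $\sigma_{sd}-\sigma_{sc}=\sigma_i[1+O(\gamma)]$ and θ tends to 180°. This is Lipowsky's surface-induced disorder [18].

On a special wall, two surface terms survive, which we write as $U=\sigma_i(gn^2-2hn)$. The bare $h$ stays finite as $t\to0$, because $\rho_0$ and the coefficient of ρ in $U$ both vanish linearly. Mean field theory leaves $g$ and $h$ arbitrary and allows intermediate angles, but fluctuations fix them. The image part of the bulk propagator is $1/(8\pi z)$ and the surface propagator is $1/q$. They give the logarithmic one-loop terms

$$
\frac{dU}{d\tau}=\frac1{16\pi}\left[{\rm Tr}\,V''-2\,{\rm Tr}\,(U'')^2\right],
$$

where $V''$ and $U''$ are Hessians with respect to the two real components of ψ. Up to a constant, ${\rm Tr}\,V''=\gamma^2(18\rho^2-16\rho_0\rho)$. The eigenvalues of $U''$ are $\gamma(g\rho-h\rho_0)$ and $\gamma(3g\rho-h\rho_0)$. Up to terms of order $\gamma^2$,

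$$
\frac{dg}{d\tau}=\frac{\gamma}{2\pi}\,(9-10g^2),\qquad \frac{dh}{d\tau}=\frac{2\gamma}{\pi}\,(1-gh). \tag{18}
$$

Since $\int\gamma\,d\tau$ diverges, $g$ reaches the stable value $3/\sqrt{10}$, which is the special fixed point of Ref. [14], and $h$ reaches $1/g$.

With the d-phase outside, the value of $n$ at the wall minimizes $(1-n)^2+gn^2-2hn$. This gives $n=(1+h)/(1+g)=1/g>1$. With the c-phase outside and $n\le1$, the cost is $\sigma_i(2n-n^2+gn^2-2hn)$. It decreases throughout $[0,1]$, so a d-phase film forms. The wall profile is that of Eq. (5), with $e^{-z/\xi}$ multiplied by $1-g$. Now $b=O(\xi)$, and Eqs. (7) and (12) become

$$
W\simeq4(1-g)\,\sigma_i\,e^{-l/\xi}-\frac{\zeta(3)}{16\pi l^2}.
$$

The minimum is at $l/\xi\simeq\ln(1/\gamma)\simeq\frac12\ln\Lambda$, where the second term dominates. Hence

$$
\theta\simeq\frac{\sqrt{8\zeta(3)}}{(42\Lambda)^{1/4}\,\ln\Lambda}, \tag{19}
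$$

which also tends to zero. For all three classes of wall, the limiting angle is therefore 0 or 180°. A simultaneous measurement of the film thickness and of its superfluid mass would give $l_{eq}$ and $b$, and would test Eq. (12) without requiring a small angle to be resolved.

---

[1] T. Ueno, S. Balibar, T. Mizusaki, F. Caupin and E. Rolley, Phys. Rev. Lett. **90**, 116102 (2003).

[2] J. W. Cahn, J. Chem. Phys. **66**, 3667 (1977).

[3] A. Gambassi and S. Dietrich, Soft Matter **20**, 3212 (2024).

[4] M. P. Nightingale and J. O. Indekeu, Phys. Rev. Lett. **54**, 1824 (1985); Phys. Rev. B **32**, 3364 (1985).

[5] H. Li and M. Kardar, Phys. Rev. Lett. **67**, 3275 (1991).

[6] S. Balibar and R. Ishiguro, Pramana **64**, 743 (2005). See also T. Ueno and S. Balibar, J. Low Temp. Phys. **134**, 507 (2004).

[7] A. Maciołek, A. Gambassi and S. Dietrich, Phys. Rev. E **76**, 031124 (2007).

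[8] N. Farahmand Bafi, A. Maciołek and S. Dietrich, arXiv:1611.09694.

[9] A. Squarcini, J. M. Romero-Enrique and A. O. Parry, arXiv:2204.12353 and arXiv:2412.14334.

[10] J. O. Indekeu and K. Koga, arXiv:2211.02697; A. O. Parry and C. Rascón, arXiv:2411.07344.

[11] M. A. Metlitski, SciPost Phys. **12**, 131 (2022).

[12] X. Sun and S.-K. Jian, arXiv:2501.06287.

[13] E. Pontón and E. Poppitz, arXiv:hep-ph/0105021. For logarithmically running boundary terms in that context, see G. von Gersdorff and A. Hebecker, arXiv:hep-th/0504002.

[14] E. Eisenriegler and H. W. Diehl, Phys. Rev. B **37**, 5257 (1988).

[15] J. P. Romagnan, J. P. Laheurte, J. C. Noiray and W. F. Saam, J. Low Temp. Phys. **30**, 425 (1978); R. Garcia and M. H. W. Chan, Phys. Rev. Lett. **88**, 086101 (2002).

[16] For $N=2$, Ref. [11] gives $dK/d\tau=a_\sigma^2/(32\pi b_t^2)$. Here the critical profile is $a_\sigma(2z)^{-1/2}$, and the transverse correlation at large parallel distance $r$ is $b_t^2(4zz')^{3/2}/r^4$. Equations (49) and (51) of Ref. [12] give $a_\sigma^2=1/\gamma$ and $b_t^2=1/(16\pi)$. Thus $dK/d\tau=1/(2\gamma)$, as in our Eq. (8). The integrated stiffness printed in Eq. (20) of Ref. [12] is four times smaller than ours. We use the flow of Refs. [7,14].

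[17] R. Zandi, J. Rudnick and M. Kardar, Phys. Rev. Lett. **93**, 155302 (2004), proposed an extra free energy $\frac12\ln\tanh(ql)$ per surface mode. This equals $\frac12\ln(1-e^{-2ql})-\frac12\ln(1+e^{-2ql})$, which is the difference between a free and a fixed phase at the interface when $b=0$. Equation (12) already integrates over that phase, so we do not add this term.

[18] R. Lipowsky, Phys. Rev. Lett. **49**, 1575 (1982).
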